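\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsmath,amstext,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\bt}{bot}

\begin{document}

\parskip 4pt
\baselineskip 16pt

\title[On common solutions of integrable difference equations]
{On common solutions for a two-parameter class of integrable difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all the equations in Svinin's two-parameter class of integrable difference equations that are satisfied by a given solution of any one of them. As a consequence, we prove Svinin's conjecture on the solutions of the third-order equation, with explicit coefficients and a full list of exceptions. We also give a closed formula that tells which equations of the class follow from which for generic solutions, and we classify the sequences that solve infinitely many generalized DTKQ equations.
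\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the class of ordinary difference equations
\begin{equation}
y_{n+k}\tilde{S}^k_{s+1}(n)=y_{n+s}\tilde{S}^k_{s+1}(n+1),\;\; k\geq 1,\;\; s\geq k+1,
\label{ks}
\end{equation}
where
\[
\tilde{S}^k_s(n)=\sum_{j=0}^k(-1)^jH_jS^{k-j}_{s-j}(n+j),\qquad
S^k_s(n)=\sum_{0\leq q_1\leq\cdots\leq q_k\leq s-1}\;\prod_{i=1}^k y_{n+q_i+k-i},
\]
with $H_0=1$ and $S^0_s=1$. We refer to (\ref{ks}) as the $(k,s)$-equation. Its order is $k+s$, and it contains free parameters $H_1,\ldots,H_k$. A solution always means a bi-infinite sequence $y=(y_n)$ of non-zero complex numbers. We say that $y$ \emph{solves} the $(k,s)$-equation if it satisfies (\ref{ks}) for some values of the parameters, and we call such values \emph{admissible}.

These equations were found by Svinin as constraints compatible with the Volterra lattice. Their Lax pairs, first integrals and hyperelliptic spectral curves are described in \cite{Sv14}, \cite{Sv16}. For $k=1$ they are equivalent to the generalized DTKQ equations \cite{DTKQ}, \cite{HKQ}. For $s=k+1$ they describe, as shown in \cite{Sv25}, the genus $k$ Volterra map of Hone, Roberts and Vanhaecke \cite{HRV}. The simplest member of the class is the $(1,2)$-equation
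\begin{equation}
y_{n+1}\left(y_n+y_{n+1}-H\right)=y_{n+2}\left(y_{n+2}+y_{n+3}-H\right).
\label{third}
\end{equation}

Several results on common solutions of these equations are known. The solution spaces with a fixed value of $k+s$ form a chain of inclusions \cite{Sv16}. The main theorem of \cite{Sv21} states that solutions of (\ref{third}) solve the $(1,s)$-equation for every $s$. Its bilinear counterparts are the theorems of van der Poorten and Swart \cite{PS} and of Svinin \cite{Sv23}, by which Somos-4 sequences satisfy three-term recurrences of all higher orders. In the last section of \cite{Sv21} it was conjectured that solutions of (\ref{third}) solve every $(k,s)$-equation, under a single restriction
\begin{equation}
H_k=\sum_{j=1}^{k-1}a_jH_j+b,
\label{conj}
\end{equation}
where $a_j$ and $b$ are rational functions of $(y_0,y_1,y_2,H)$. We know of no proof of this conjecture for general $k$ and $s$, and of no description of the implications between arbitrary members of the class.

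We settle both questions. To a solution of any equation (\ref{ks}) we attach a polynomial $D(z)$. We show that the continued fraction of $\sqrt{D}$ determines all the equations of the class that this sequence solves, together with all admissible parameters (Theorem \ref{main}). No genericity is assumed here. From this we prove the conjecture, with explicit $a_j$ and $b$, and find its exceptions, all of which are periodic sequences (Theorem \ref{elliptic}). Next, for any pair $(k_0,s_0)$, we list all the equations solved by a generic solution of the $(k_0,s_0)$-equation (Theorem \ref{generic}). Finally, we prove two converses of the theorem of \cite{Sv21} (Theorems \ref{consecutive} and \ref{infinite}).

In Section \ref{sec2} we translate (\ref{ks}) into a statement about commuting operators and prove the general criterion. Section \ref{sec3} deals with equation (\ref{third}), Section \ref{sec4} with generic solutions, and Section \ref{sec5} with the converse statements. Two technical lemmas are proved in the Appendix.

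\section{Difference equations and commuting operators} \label{sec2}

Fix a sequence $y$ of non-zero numbers. Given $(k,s)$ and $H_1,\ldots,H_k$, we write
\[
N=k+s,\;\; m=s-k,\;\; h(x)=\sum_{j=0}^k(-1)^jH_jx^j,\;\; P(z)=z^Nh(z^{-2}).
\]
An operator is a finite sum $X=\sum_i X_i(n)\Lambda^i$, where $\Lambda\psi_n=\psi_{n+1}$. We denote by $\tp X$ and $\bt X$ the largest and the smallest exponent occurring in $X$, with $\tp 0=-\infty$ and $\bt 0=+\infty$. The part of $X$ with exponents $i\geq m$ is denoted by $X_{\geq m}$. We say that $X$ has parity $j$ if all its exponents are congruent to $j$ modulo 2. Let
\[
L=\Lambda+y_n\Lambda^{-1}.
\]

\begin{lemma} \label{lax}
The sequence $y$ satisfies (\ref{ks}) if and only if the operator $B=P(L)_{\geq m}$ commutes with $L$.
\end{lemma}
\textbf{Proof.} The coefficient of $\Lambda^m$ in $L^N$ at the site $a$ is a sum over walks from $a$ with $s$ steps up and $k$ steps down, where a step down from the site $c$ has weight $y_c$. If $q_i$ steps up precede the $i$-th step down, then that step starts at $a+q_i-i+1$. For $a=n+k-1$ the sum is therefore $S^k_{s+1}(n)$. The same count for $L^{N-2j}$ gives $S^{k-j}_{s-j+1}(n+j)$. Hence
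\begin{equation}
B_m(n+k-1)=\tilde{S}^k_{s+1}(n).
\label{coef}
\end{equation}
By parity, $\tp(P(L)-B)\leq m-2$. So $[L,B]=-[L,P(L)-B]$ has no exponents above $m-1$, and it clearly has none below $m-1$. It follows that
\[
[L,B]=\left(y_aB_m(a-1)-y_{a+m}B_m(a)\right)\Lambda^{m-1}.
\]
For $a=n+k$ this coefficient is the difference of the two sides of (\ref{ks}). $\Box$

Let $\cC$ be the ring of all operators commuting with $L$. Consider the larger ring of formal series $\sum_{i\leq d}X_i(n)\Lambda^i$, in which $L$ is invertible. If such a series commutes with $L$, then the coefficient of $\Lambda^{d+1}$ in the commutator gives $X_d(n+1)=X_d(n)$. We may subtract $X_dL^d$ and continue. Thus every $X\in\cC$ is a Laurent series in $L^{-1}$ with constant coefficients. Writing $z$ for $L$, we regard $\cC$ as a subring of $\C((z^{-1}))$. In particular, $\cC$ is a commutative domain. The substitution $\Lambda\mapsto-\Lambda$ acts on it as $z\mapsto -z$, so the parity of an operator agrees with that of its series.

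Let $X\mapsto X^*$ be the linear map that reverses products, fixes functions of $n$, and sends $\Lambda$ to $y_n\Lambda^{-1}$. It is an involution which preserves parity and fixes $L$, so it is an automorphism of $\cC$. For non-zero $X\in\cC$ we have
\begin{equation}
\tp X=\deg X,\;\; \bt X=-\deg X^*,\;\; \deg (XX^*)=\tp X-\bt X.
\label{deg}
\end{equation}

\begin{lemma} \label{crit}
The sequence $y$ satisfies (\ref{ks}) if and only if there is $B\in\cC$ with $\bt B\geq m$ and $\deg(B-P(z))<m$. In this case $B=P(L)_{\geq m}$.
\end{lemma}
\textbf{Proof.} The two inequalities say exactly that $B=P(L)_{\geq m}$. Now apply Lemma \ref{lax}. $\Box$

\begin{lemma} \label{ring}
Let $y$ solve the $(k,s)$-equation. Then there is a monic $M\in\cC$ of some degree $r$, where $1\leq r\leq k+s$, such that
\[
\cC=\C[z]\oplus\C[z]M,\;\; M^*=-M,\;\; M^2=D(z).
\]
The operator $M$ has parity $r$, and $D$ is an even polynomial of degree $2r$ which is not a square.
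\end{lemma}
\textbf{Proof.} If $X\in\cC$ is non-zero and $X^*=\pm X$, then $\bt X=-\tp X$, and so $\deg X\geq 0$. When $X^*=X$, successive subtraction of multiples of powers of $z$ shows that $X\in\C[z]$.

Elements with $X^*=-X$ exist, since $B-B^*$ is one, of degree $k+s$. Let $M$ be a monic such element of least degree $r$. We have $r\neq0$, because otherwise $M=1$. Successive subtraction of multiples of $z^jM$ shows that every element with $X^*=-X$ lies in $\C[z]M$. This gives the decomposition of $\cC$ and the uniqueness of $M$, whence $M(-z)=(-1)^rM(z)$. Finally, $M^2$ is fixed by the involution and so is a polynomial. It is not the square of a polynomial, as $M\notin\C[z]$. $\Box$

\begin{remark}
Lemma \ref{lax} is an operator form of the Lax pair of \cite{Sv14}, \cite{Sv16}. Lemma \ref{ring} belongs to the classical theory of commuting operators \cite{BC}, \cite{Kr}, \cite{MM}. We have included its proof because we need it without any smoothness assumption on the curve $w^2=D(z)$. Continued fractions on hyperelliptic curves were used in \cite{Hone}, \cite{HRV} to generate the shift $n\mapsto n+1$. Below, a continued fraction enumerates the equations instead.
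\end{remark}

From now on $y$ solves at least one equation (\ref{ks}). Let $A_i/C_i$, $i\geq1$, be the convergents of the continued fraction of $M=\sqrt{D}$ in $\C((z^{-1}))$, written in lowest terms with monic $C_i$. Thus $C_1=1$, and $A_1$ is the polynomial part of $M$. We use the standard relation (see \cite{PT})
\begin{equation}
\deg(A_i-C_iM)=-\deg C_{i+1}.
\label{approx}
\end{equation}
Put
\[
N_i=\deg A_i=r+\deg C_i,\qquad d_i=N_{i+1}-N_i\geq1.
\]
The $d_i$ are the degrees of the partial quotients. The integers $n\geq N_1=r$ split into \emph{blocks} $N_i\leq n<N_{i+1}$. For $n=N_i+q$ with $0\leq q<d_i$, we define
\begin{equation}
E_n=\frac{z^q(A_i+C_iM)}{2}\in\cC,\qquad \kappa(n)=\frac{r-d_i}{2}+q.
\label{kappa}
\end{equation}
The substitution $z\mapsto-z$ sends each convergent to itself, up to the sign $(-1)^r$. Therefore $E_n$ is monic of degree $n$ and has parity $n$, and we may define a polynomial $e_n$, with $e_n(0)=1$, by
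\[
z^qA_i(z)=z^ne_n(z^{-2}).
\]
By (\ref{deg}) and (\ref{approx}),
\begin{equation}
\tp E_n=n,\qquad \bt E_n=N_{i+1}-r-q=n-2\kappa(n)\geq1.
\label{supp}
\end{equation}
In particular, $\kappa(n)$ is a non-negative integer. So $d_i\leq r$ and $d_i\equiv r \pmod 2$.

\begin{lemma} \label{basis}
The operators $E_n$, $n\geq r$, form a basis of the space of all $X\in\cC$ with $\bt X\geq1$. Moreover, $\tp X$ and $\bt X$ are, respectively, the largest $\tp E_n$ and the smallest $\bt E_n$ among the $E_n$ that occur in $X$.
\end{lemma}
\textbf{Proof.} Let $X\neq0$ and $\bt X\geq1$. Then $\deg X^*<0<\deg X$. Hence $X-X^*$ is a non-zero element of $\C[z]M$ of the same degree as $X$, and this degree is at least $r$. We subtract a multiple of $E_{\deg X}$ and use induction on the degree.

As $n$ runs through the $i$-th block, $\bt E_n$ runs once through the integers of the interval $(N_i-r,N_{i+1}-r]$. So the numbers $\bt E_n$ are pairwise distinct, as are the numbers $\tp E_n$. This gives the linear independence and the last assertion. $\Box$

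Note that $\Lambda^n$, for $n\geq 1$, commutes with $L$ exactly when $y$ is $n$-periodic. By (\ref{supp}) and Lemma \ref{basis},
\begin{equation}
y \text{ is $n$-periodic}\;\Longleftrightarrow\; n\geq r \text{ and } \kappa(n)=0.
\label{per}
\end{equation}

\begin{theorem} \label{main}
Let $y$ be a solution of any equation of the class (\ref{ks}). Then $y$ solves the $(k,s)$-equation if and only if $N=k+s\geq r$ and $\kappa(N)\leq k$. In this case the admissible parameters are exactly those for which
\begin{equation}
h(x)\equiv e_N(x)+\sum_{j\in J}t_jx^je_{N-2j}(x) \pmod{x^{k+1}}
\label{param}
\end{equation}
with some $t_j\in\C$, where
\[
J=\{j : 1\leq j\leq k,\;\; N-2j\geq r,\;\; j+\kappa(N-2j)\leq k\}.
\]
They form an affine space of dimension $|J|$.
\end{theorem}
\textbf{Proof.} By Lemma \ref{crit}, the admissible polynomials $P$ are obtained as follows. Take a monic $B\in\cC$ of degree $N$ and parity $N$ with $\bt B\geq m$, and keep the terms of its series of degree at least $m$. By Lemma \ref{basis}, these $B$ are the combinations $E_N+\sum_j t_jE_{N-2j}$ in which every operator that occurs has no exponents below $m=N-2k$. By (\ref{supp}), this means that $N\geq r$, $\kappa(N)\leq k$ and $j\in J$.

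Since $E_n=z^ne_n(z^{-2})-E_n^*$ and $\deg E_n^*<0$, the truncation of $B$ is given by (\ref{param}). The polynomial $x^je_{N-2j}$ begins with $x^j$, so the $t_j$ are independent parameters. $\Box$

We shall use a theorem of Zannier \cite[Theorem 1.1]{Za}: \emph{for any non-square complex polynomial $D$ of even degree, the sequence of degrees of the partial quotients of $\sqrt{D}$ is eventually periodic}. By (\ref{kappa}), the function $\kappa$ is then eventually periodic too. Also, $\kappa(n)\leq(r+d_i)/2-1\leq r-1$. So Theorem \ref{main} has the following consequence.

\begin{theorem} \label{always}
Let $y$ be any solution of the $(k_0,s_0)$-equation. Then $y$ solves every $(k,s)$-equation with $k\geq k_0+s_0-1$. For each fixed $k$, the set of those $s$ for which $y$ solves the $(k,s)$-equation is eventually periodic.
\end{theorem}

To close this section, consider the case $k=1$, with $H_1=H$. Here
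\[
B=\Lambda^{s+1}+b_n\Lambda^{s-1},\qquad b_n=y_n+\cdots+y_{n+s}-H,
\]
and the equation has the first integrals \cite{Sv16}, \cite{HKQ}, \cite{Sv21}
\[
G=b_n\prod_{j=1}^{s-1}y_{n+j},\qquad G_1=\prod_{j=0}^{s}y_{n+j}+G\sum_{j=1}^{s-1}y_{n+j}.
\]
Since $\Lambda^j(\Lambda^*)^j=y_{n+1}\cdots y_{n+j}$, the coefficients of $\Lambda^2$ and $\Lambda^0$ in $BB^*$ are $G$ and $y_{n+1}\cdots y_{n+s+1}+Gb_n$. In $L^2$ they are $1$ and $y_n+y_{n+1}$. As $BB^*$ is an even polynomial in $z$ of degree at most 2, we get
\begin{equation}
BB^*=Gz^2+G_1-HG.
\label{norm}
\end{equation}

\section{Solutions of the third-order equation} \label{sec3}

In this section $y$ is a solution of (\ref{third}), and
\[
G=y_1(y_0+y_1+y_2-H),\qquad G_1=y_0y_1y_2+Gy_1.
\]
If $y$ is 2-periodic, then $r\leq2$ by (\ref{per}). So $\kappa\leq1$, and $y$ solves all the equations (\ref{ks}). We leave this trivial case aside. Let $\ell\geq3$ denote the least period of $y$, with $\ell=\infty$ if $y$ is not periodic. Put
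\[
f(x)=(1-Hx)^2-4Gx^2-4(G_1-HG)x^3,
\]
and let $\sqrt{f}=1-Hx-2Gx^2-2G_1x^3+\cdots$ be its square root in $\C[[x]]$.

\begin{lemma} \label{kappa3}
We have $r=3$ and $D(z)=z^6f(z^{-2})$. For $n\geq3$, the value $\kappa(n)$ is $0$ if $\ell$ divides $n$, is $2$ if $\ell$ divides $n-2$, and is $1$ otherwise.
\end{lemma}
\textbf{Proof.} By Lemma \ref{ring}, $r\leq3$. If $r\leq2$, then $d_1=r$ and $\kappa(r)=0$, so $y$ is 2-periodic. Thus $r=3$ and $M=B-B^*$. The odd polynomial $B+B^*$ differs from $P(z)=z^3-Hz$ by terms of degree less than 1, so it equals $P(z)$. Now $D=(B+B^*)^2-4BB^*$, and (\ref{norm}) gives the formula for $D$.

Every block has length 1 or 3. A block of length 1 carries the value $\kappa=1$, and a block of length 3 carries the values $0,1,2$. By (\ref{per}), the blocks of length 3 begin exactly at the multiples of $\ell$. $\Box$

Define power series $\Psi_n(x)$ by $\Psi_1=\Psi_2=1$ and
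\begin{equation}
\Psi_3=\frac{1-Hx-\sqrt{f}}{2x^2},\qquad
\Psi_{n+1}=\frac1x\left(\Psi_n-\frac{\Psi_n(0)}{\Psi_{n-1}(0)}\Psi_{n-1}\right),\;\; n\geq3.
\label{psi}
\end{equation}
Their coefficients are rational functions of $H$, $G$ and $G_1$. In this section we also set $E_1=z$ and $E_2=1$.

\begin{lemma} \label{psilemma}
For $1\leq n<\ell$ the series $\Psi_n$ is well defined, $\Psi_n(0)\neq0$, and
\begin{equation}
E_n^*=z^{2-n}\Psi_n(z^{-2}).
\label{epsi}
\end{equation}
\end{lemma}
\textbf{Proof.} For these $n$ the operator $E_n$ has parity $n$, and $\bt E_n=n-2$. So (\ref{epsi}) defines a power series with non-zero constant term, and we have to check (\ref{psi}). The initial values are correct, since $E_3^*=B^*=(z^3-Hz-M)/2$.

Let $n\geq 3$ and $n+1<\ell$. The operator $X=zE_n-E_{n+1}$ has parity $n-1$, with $\tp X\leq n-1$ and $\bt X\geq n-3$. If $n\geq4$, then $X=uE_{n-1}$ for a constant $u$, by Lemma \ref{basis}. If $n=3$, then $\deg(X-X^*)<r$, so $X=X^*$. Since $\bt X\geq0$, the operator $X$ is constant, and again $X=uE_{n-1}$. Applying the involution, we get $\Psi_n=x\Psi_{n+1}+u\Psi_{n-1}$. Setting $x=0$ determines $u$. $\Box$

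\begin{theorem} \label{elliptic}
Let $y$ be a solution of (\ref{third}) with least period $\ell$, where $3\leq\ell\leq\infty$. Let $k\geq1$ and $s\geq k+1$.
\begin{itemize}
\item[1)] If $\ell$ does not divide $s-k$, then $y$ satisfies (\ref{ks}) if and only if the parameters obey one relation of the form (\ref{conj}).
\item[2)] If $\ell>s-k$, in particular if $y$ is not periodic, the coefficients of this relation are
\begin{equation}
a_j=(-1)^{k-j+1}\frac{\varphi_{k-j}}{\varphi_0},\;\; b=(-1)^{k+1}\frac{\varphi_k}{\varphi_0},
\;\;\text{where}\;\;
\sum_{i\geq0}\varphi_ix^i=\frac{\Psi_{s-k}(x)}{\sqrt{f(x)}}.
\label{ab}
\end{equation}
They are rational functions of $(y_0,y_1,y_2,H)$.
\item[3)] Let $\ell$ divide $s-k$. If $k=1$, there is no admissible parameter. If $k\geq2$, the admissible parameters form a hyperplane whose equation does not involve $H_k$.
\end{itemize}
\end{theorem}
\textbf{Proof.} We use Theorem \ref{main} and Lemma \ref{kappa3}. The condition $\kappa(N)\leq k$ fails only when $k=1$ and $\ell$ divides $N-2=m$. The set $J$ contains all $j$ with $1\leq j\leq k-2$. For $k\geq2$ it contains $k-1$ exactly when $\kappa(m+2)\leq1$, that is, when $\ell\nmid m$. It contains $k$ exactly when $m\geq 3$ and $\kappa(m)=0$, that is, when $\ell\mid m$.

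So, if $\ell\nmid m$, then $J=\{1,\ldots,k-1\}$. In (\ref{param}) the parameters $H_1,\ldots,H_{k-1}$ are then free, and $H_k$ is an affine function of them. If $\ell\mid m$ and $k\geq2$, then $J=\{1,\ldots,k-2,k\}$. This proves 1) and 3).

Now let $\ell>m$. Take admissible parameters and the corresponding operator $B$, and put $F=BE_m^*$. Since $(F-F^*)/M$ is a polynomial, the series $F/M$ and $F^*/M$ have the same coefficient of $z^{-1}$. We have $\deg F^*=\deg (B^*E_m)\leq -m+m=0$ and $\deg M=3$, so this coefficient is zero. On the other hand, with $x=z^{-2}$, Lemmas \ref{crit} and \ref{psilemma} give
\[
\frac{F}{M}=z^{2k-1}\left(h(x)+O(x^{k+1})\right)\frac{\Psi_m(x)}{\sqrt{f(x)}}.
\]
Therefore $\sum_{j=0}^k(-1)^jH_j\varphi_{k-j}=0$. As $\varphi_0=\Psi_m(0)\neq0$, this is the relation (\ref{conj}) with the coefficients (\ref{ab}). The admissible parameters form a hyperplane by 1), so they fill the hyperplane defined by this relation. $\Box$

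For example, if $s-k$ is 1 or 2, then $\varphi_0=1$, $\varphi_1=H$ and $\varphi_2=H^2+2G$. Hence $y$ satisfies the $(2,3)$-equation, or the $(2,4)$-equation, exactly when
\[
H_2=HH_1-H^2-2G.
\]
For $k=1$ we obtain $H_1=\varphi_1/\varphi_0$. This is $H$ for $s=3$ and $H+G_1/G$ for $s=4$, in agreement with \cite{Sv21}.

\begin{remark}
The recurrences in \cite{Sv21} involve division by first integrals that may vanish, and part 3) shows exactly when the conclusion of Theorem 2.8 of that paper fails. For instance, a non-constant 3-periodic sequence satisfies (\ref{third}) with $H=y_0+y_1+y_2$. For such a sequence the $(1,4)$-equation reduces to $y_n=y_{n+2}$, whatever the value of the parameter.
\end{remark}

\section{Generic solutions} \label{sec4}

In (\ref{ks}) the variable $y_{n+N}$ occurs only in the monomial $y_{n+s}\cdots y_{n+N}$, and $y_n$ occurs only in the monomial $y_n\cdots y_{n+k}$. So a solution of the $(k_0,s_0)$-equation is determined by the point
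\[
\xi=(y_0,\ldots,y_{k_0+s_0-1};H_1,\ldots,H_{k_0}).
\]
Each $y_n$ is a rational function of $\xi$ over $\mathbb{Q}$, and it is regular and non-zero at every point that comes from a solution. Constant sequences are solutions, so none of these functions vanishes identically. Consequently every point $\xi$ whose coordinates are algebraically independent over $\mathbb{Q}$ gives a solution. We call such solutions \emph{generic}. The remaining points form a countable union of hypersurfaces.

Let $y$ be a generic solution and $B$ its operator from Lemma \ref{lax}. Put
\[
A=B+B^*,\qquad R=BB^*.
\]
Then $A$ is a monic polynomial in $z$ of degree and parity $k_0+s_0$, and $R$ is an even polynomial of degree at most $2k_0$.

\begin{lemma} \label{indep}
The $\lfloor (k_0+s_0)/2\rfloor$ non-leading coefficients of $A$ allowed by its parity, and the $k_0+1$ coefficients of $R$, are algebraically independent over $\mathbb{Q}$.
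\end{lemma}

This lemma is proved in the Appendix. It implies that $\deg R=2k_0$. It also implies that $(B-B^*)^2=A^2-4R$ has no multiple roots, because this is so for $A=z^{k_0+s_0}$ and $R=1$. Hence $M=B-B^*=A-2B^*$ and
\[
r=k_0+s_0.
\]
Write $B^*=\sum_{i\geq0}\mu_iz^{-i-1}$. Let $\Delta_n=\det(\mu_{i+j})_{i,j=0}^{n-1}$, with $\Delta_0=1$. It is classical that $n$ is the degree of the denominator of a convergent of such a series if and only if $\Delta_n\neq0$ \cite[Chapter 2]{NS}. The convergents of $M$ and $B^*$ have the same denominators. Thus $N\geq r$ is the beginning of a block if and only if $\Delta_{N-r}\neq0$.

\begin{lemma} \label{hankel}
Let $N=pr+q$, where $p\geq1$ and $0\leq q<r$, and let $q$ be even if $r$ is even. If $q=0$ or $q\geq r-2pk_0$, then $\Delta_{N-r}\neq0$.
\end{lemma}

The proof of this lemma is also given in the Appendix.

\begin{theorem} \label{generic}
Let $y$ be a generic solution of the $(k_0,s_0)$-equation, and let $r=k_0+s_0$. Write $N=k+s=pr+q$ with $0\leq q<r$. Then $y$ solves the $(k,s)$-equation if and only if $p\geq1$ and $k\geq\kappa(N)$, where
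\begin{equation}
\kappa(N)=\left\{
\begin{array}{ll}
pk_0+q, & \text{if } q<r-2pk_0,\\[0.1cm]
\lfloor (r-1)/2\rfloor, & \text{if } q\geq r-2pk_0 \text{ and $N$ is even},\\[0.1cm]
\lfloor r/2\rfloor, & \text{if } q\geq r-2pk_0 \text{ and $N$ is odd}.
\end{array}
\right.
\label{table}
\end{equation}
\end{theorem}
\textbf{Proof.} By Theorem \ref{main}, we only have to verify (\ref{table}) for $p\geq1$.

Suppose that $2pk_0<r$. By Lemma \ref{hankel}, blocks begin at $pr$ and at $pr+(r-2pk_0)$. So the length $d$ of the block beginning at $pr$ is at most $r-2pk_0$. On the other hand, $\tp B^p=pr$ and $\bt B^p=pr-2pk_0\geq1$. By Lemma \ref{basis}, this gives $(r-d)/2=\kappa(pr)\leq pk_0$. Hence $d=r-2pk_0$, and the first line of (\ref{table}) follows from (\ref{kappa}).

Now let $q\geq r-2pk_0$. If $r$ is odd, then by Lemma \ref{hankel} blocks begin at both $N$ and $N+1$, and so $\kappa(N)=(r-1)/2$. If $r$ is even, put $N'=2\lfloor N/2\rfloor$. By the same lemma, blocks begin at $N'$ and $N'+2$. All blocks have even length, so $\{N',N'+1\}$ is a block. Therefore $\kappa(N')=r/2-1$ and $\kappa(N'+1)=r/2$. $\Box$

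For $(k_0,s_0)=(1,2)$, formula (\ref{table}) gives $\kappa=1$ identically, as in Section \ref{sec3}. For $(k_0,s_0)=(1,3)$, it shows that a generic solution solves all the equations with $k\geq2$, and solves the $(1,s)$-equation only for odd $s$. The latter agrees with the result of \cite{PS} that a Somos-5 sequence satisfies three-term recurrences of all higher odd orders.

For $(k_0,s_0)=(1,4)$ we find $\kappa(5)=1$, $\kappa(6)=2$, $\kappa(7)=3$, and $\kappa(N)=2$ for $N\geq8$. Thus a generic solution of the $(1,4)$-equation solves no other equation with $k=1$, while it solves every equation with $k\geq2$ except the $(2,5)$-equation.

\section{Converse statements} \label{sec5}

We now ask which sequences solve many equations with the same $k$.

\begin{theorem} \label{consecutive}
If a sequence solves the $(k,s)$-equation for $k+2$ consecutive values of $s$, then it solves the $(k,k+1)$-equation. In particular, a sequence that solves three consecutive equations with $k=1$ is a solution of (\ref{third}).
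\end{theorem}
\textbf{Proof.} By Theorem \ref{main}, we have $0\leq\kappa\leq k$ on $k+2$ consecutive integers. Inside a block $\kappa$ increases by 1 at each step, so these integers do not all lie in one block. One of them is therefore the last element of a block, where
\[
\kappa=\frac{r+d_i}{2}-1\geq\frac{r-1}{2}.
\]
Hence $r\leq 2k+1$. By (\ref{supp}), $\kappa(2k+1)\leq k$, and Theorem \ref{main} applies. $\Box$

Below we extend the involution to the field of fractions $\C(z)\oplus\C(z)M$ of $\cC$.

\begin{lemma} \label{powers}
Let $F\in\cC$ be monic of degree $n\geq3$ and parity $n$. Suppose that $FF^*=cz^2$ for a constant $c$, and that the polynomial $F+F^*$ is divisible by $z$. Then, for every $p\geq1$, the sequence $y$ solves the $(1,p(n-1))$-equation with $G_1=HG$.
\end{lemma}
\textbf{Proof.} As $\cC$ is a domain, $c\neq0$. The element $u=F/z$ satisfies $u^2=z^{-1}(F+F^*)u-c$. By induction, $zu^p\in\C[z]z+\C[z]F\subset\cC$. This operator is monic of degree and parity $p(n-1)+1$, and $(zu^p)(zu^p)^*=c^pz^2$. By (\ref{deg}), its lowest exponent is $p(n-1)-1$. It remains to apply Lemma \ref{crit} and (\ref{norm}). $\Box$

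\begin{theorem} \label{infinite}
A sequence solves the $(1,s)$-equation for infinitely many $s$ if and only if at least one of the following conditions holds:
\begin{itemize}
\item[1)] it solves the $(1,3)$-equation;
\item[2)] it solves the $(1,s)$-equation for some even $s$, with $G_1=HG$.
\end{itemize}
\end{theorem}
\textbf{Proof.} In case 1) we have $r\leq4$. So the integer $\kappa(N_i)=(r-d_i)/2$ is at most 1 for every $i$, and Theorem \ref{main} gives infinitely many equations. In case 2) the polynomial $B+B^*$ is odd, and $BB^*=Gz^2$ by (\ref{norm}). So Lemma \ref{powers} applies to $F=B$.

Conversely, suppose that $\kappa(n)\leq1$ for infinitely many $n$. If $r\leq4$, then $\kappa(4)\leq1$ by (\ref{supp}), and 1) holds. If $y$ is $\ell$-periodic, then Lemma \ref{powers} with $F=z\Lambda^{2\ell}$ and $p=1$ gives 2). So we assume that $r\geq5$ and that $y$ is not periodic. Then $\kappa\geq1$ everywhere. If $\kappa(n)=1$, then $n$ begins a block of length $r-2\geq3$, and hence $\kappa(n+2)=3$.

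By Zannier's theorem, there are $n\geq r$ and $\tau\geq1$ such that $\kappa(n+j\tau)=1$ for all $j\geq0$. Put $F_j=E_{n+j\tau}$. We claim that
\begin{equation}
F_jF_{j+2}=F_{j+1}^2.
\label{geom}
\end{equation}
Both sides are monic of degree and parity $n'=2n+2(j+1)\tau$, with lowest exponent $n'-4$. By Lemma \ref{basis}, $\kappa(n')\leq2$. Suppose that the two sides differ. Their difference has exponents between $n'-4$ and $n'-2$. Since $\kappa\geq1$, the same lemma forces $\kappa(n'-2)=1$. But then $\kappa(n')=3$. This contradiction proves (\ref{geom}).

Thus $F_j=F_0u^j$, where $u=F_1/F_0$. All the polynomials $F_jF_j^*=F_0F_0^*(uu^*)^j$ have degree 2, so $uu^*$ is a constant. Further, $\C[z][u]$ lies in the finitely generated $\C[z]$-module $F_0^{-1}\cC$. Hence $u$ is integral over $\C[z]$, and its trace $t=u+u^*$ is a polynomial. Write
\[
2u=t+vM,\qquad 2F_0=A+CM,
\]
with $v\in\C(z)$ and $A,C\in\C[z]$. If $v$ were a polynomial, then $u$ would belong to $\cC$ and would equal $\Lambda^\tau$ by (\ref{deg}), so $y$ would be periodic. Therefore $v$ has a pole $z_0\in\C$.

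Since $F_0u\in\cC$, the function $Ct+vA$ is a polynomial, and so $A(z_0)=0$. Since $v^2D=t^2-4uu^*$ is a polynomial, $D$ is divisible by $(z-z_0)^2$. It follows that $4F_0F_0^*=A^2-C^2D$ has a double root at $z_0$. This polynomial is even and quadratic, so $z_0=0$. Hence $F_0$ satisfies the hypotheses of Lemma \ref{powers}, and the choice $p=2$ gives 2). $\Box$

\begin{remark}
By Lemma 2.2 of \cite{Sv21}, the condition $G_1=HG$ means that one of the two values of the 2-periodic coefficient $\alpha_n$ in the associated bilinear equation
\[
f_nf_{n+s+2}=\alpha_nf_{n+1}f_{n+s+1}+Gf_{n+2}f_{n+s}
\]
is zero. The construction in Lemma \ref{powers}, in which a solution of a Pell equation is multiplied by a fixed polynomial, is the one behind the exceptional case of \cite[Theorem 1.2]{Za}.
\end{remark}

\section{Final remarks}

For an individual solution, the compatibility of the equations (\ref{ks}) is governed by the single function $\kappa$. We have computed it for all solutions of (\ref{third}) and for generic solutions of every other equation of the class. For special solutions with $r\geq5$ it is given by (\ref{kappa}), but we have not determined which eventually periodic functions can occur.

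We have considered only sequences without zero terms, since the involution used in Section \ref{sec2} requires this. It would be interesting to extend the results to singular orbits, and to find an analogue of (\ref{table}) for the more general classes of equations in \cite{Sv14}.

\appendix

\section{}

Throughout the Appendix we write $k$ for $k_0$ and $r$ for $k_0+s_0$.

\textbf{Proof of Lemma \ref{indep}.} The coefficients of $A$ and $R$ are polynomials over $\mathbb{Q}$ in the parameters and finitely many $y_n$. They are therefore rational functions of $\xi$, regular at every point that comes from a solution. It suffices to find one such point at which their differentials are linearly independent.

Write
\[
B=\sum_{i=0}^kb_i(n)\Lambda^{r-2i},\;\; b_0=1,\qquad R=\sum_{i=0}^kR_iz^{2i}.
\]
As in (\ref{coef}), $v_i:=b_i(i-1)=\tilde{S}^i_{r-i+1}(0)$. This is $(-1)^iH_i$ plus a polynomial in $y_0,\ldots,y_{r-1}$ and $H_1,\ldots,H_{i-1}$. So we can use $(y_0,\ldots,y_{r-1};v_1,\ldots,v_k)$ as coordinates instead of $\xi$.

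Take any non-zero $y_0,\ldots,y_{r-1}$ and continue them $r$-periodically. By Lemma \ref{crit}, the resulting sequence solves the $(k_0,s_0)$-equation with $B=\Lambda^r$. These solutions fill the set
\[
Z=\{v_1=\cdots=v_k=0,\;\; y_0\cdots y_{r-1}\neq0\}.
\]
On $Z$ all the $b_i(n)$ and $R_i$ with $i\geq1$ vanish, and $R_0=y_0\cdots y_{r-1}$.

For $1\leq i\leq k$, compare the coefficients of $\Lambda^{2i}$ in the identity $BB^*=R(L)$. On the left we have $b_i(n+2i)$ multiplied by a product of terms of $y$, plus terms that are quadratic in $b_1,\ldots,b_k$. On the right we have a linear combination of $R_i,\ldots,R_k$ with regular coefficients. Taking differentials at a point of $Z$, we see that each $dv_i$ is a linear combination of $dR_1,\ldots,dR_k$. Thus $dR_1,\ldots,dR_k$ form a basis of the conormal space of $Z$. It remains to show that $R_0$ and the coefficients of $A$ are algebraically independent as functions on $Z$, for then their differentials along $Z$ are independent at a general point.

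On $Z$ we have $A(L)=\Lambda^r+R_0\Lambda^{-r}$. On the solutions of $L\psi=z\psi$ the operator $\Lambda^r$ acts by the monodromy matrix, whose determinant is $R_0$. Hence
\[
A(z)=\operatorname{tr}\left(T_{r-1}\cdots T_0\right),\qquad
T_n=\left(\begin{array}{cc} z&-y_n\\ 1&0\end{array}\right).
\]
This is a polynomial in $y_0,\ldots,y_{r-1}$. If we put $y_n=0$ for all even $n$ with $0\leq n<r$, then $R_0=0$, and $A$ becomes $\prod_{n\text{ odd}}(z^2-y_n)$, multiplied by $z$ when $r$ is odd. The non-leading coefficients of this product are algebraically independent. Now suppose there is a polynomial relation between $R_0$ and the coefficients of $A$. We may assume that it is not divisible by $R_0$. Then it specializes to a non-trivial relation between the coefficients of the product, which is impossible. $\Box$

\textbf{Proof of Lemma \ref{hankel}.} The series $\beta=B^*$ is the unique series of negative degree satisfying $\beta=(R+\beta^2)/A$. So $\Delta_{N-r}$ is a polynomial over $\mathbb{Z}$ in the coefficients of $A$ and $R$. By Lemma \ref{indep}, it is enough to show that this polynomial is not identically zero.

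Fix an even polynomial $R$ with $\deg R=2k$ and $R(0)\neq0$, and use $\varepsilon R$ in place of $R$. Put $B=A-\beta$, so that $B\beta=\varepsilon R$. The coefficients of $\beta$, $B$ and $1/B$ are polynomials in $\varepsilon$, and $B=A$ at $\varepsilon=0$. Let $\rho(F)$ denote the coefficient of $z^{-1}$ in a series $F$. Then $\Delta_n$ is the Gram determinant of the form $(\phi,\psi)\mapsto\rho(\phi\psi\beta)$ in any basis of monic polynomials of degrees $0,\ldots,n-1$.

Consider the Chebyshev-type polynomials
\[
U_j=\frac{B^{j+1}-\beta^{j+1}}{B-\beta},\qquad U_{-1}=0,\;\; U_0=1,\;\; U_{j+1}=AU_j-\varepsilon RU_{j-1}.
\]
The polynomial $U_j$ is monic of degree $jr$ and equals $A^j$ at $\varepsilon=0$. From the definition, $\beta U_j=\varepsilon RU_{j-1}+\beta^{j+1}$. Therefore
\begin{equation}
\rho\left(z^{i+i'}U_{j'}U_j\beta\right)=\varepsilon^{j+1}\rho\left(z^{i+i'}U_{j'}R^{j+1}B^{-j-1}\right).
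\label{gram}
\end{equation}
We use the basis $z^iU_j$, where $0\leq i<r$ and $jr+i<N-r=(p-1)r+q$. By symmetry, the entry (\ref{gram}) is also divisible by $\varepsilon^{j'+1}$. Divide each row with index $j$ by $\varepsilon^{j+1}$ and then set $\varepsilon=0$. The entries with $j'>j$ vanish, and those with $j'=j$ become $\rho(z^{i+i'}R^{j+1}/A)$. So the matrix becomes block triangular, with determinant
\begin{equation}
\delta_r(R)\,\delta_r(R^2)\cdots\delta_r(R^{p-1})\,\delta_q(R^p),
\label{prod}
\end{equation}
where
\[
\delta_t(Q)=\det\left(\rho(z^{i+i'}Q/A)\right)_{i,i'=0}^{t-1},\qquad \delta_0=1.
\]

In every non-trivial factor $\delta_t(Q)$ of (\ref{prod}), the polynomial $Q$ is even, $Q(0)\neq0$, $1\leq t\leq r$ and $\deg Q\geq r-t$. Moreover, $t$ is even if $r$ is even. We show that under these conditions $\delta_t(Q)$ is a non-zero polynomial function of $A$. Recall that $A$ ranges over an affine space of dimension $\lfloor r/2\rfloor$.

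Suppose that $\delta_t(Q)=0$. Then there is a polynomial $C\neq0$ with $\deg C<t$ and $\rho(z^iCQ/A)=0$ for $0\leq i<t$. Equivalently, the remainder $T$ of $CQ$ modulo $A$ satisfies $\deg T<r-t$. Passing to even or odd parts, we may assume that $C$ and $T$ are both even or both odd. Since $\deg Q\geq r-t$, the polynomial $CQ-T$ is non-zero, and $A$ is one of its finitely many monic divisors.

Let us count the pairs $(C,T)$. If $r$ is even, then the pairs of either parity form a vector space of dimension $r/2$. If $r$ is odd, then the odd pairs form a space of dimension $(r-1)/2$, and the even pairs form a space of dimension $(r+1)/2$. In the last case $A(0)=0$, which imposes the non-trivial linear condition $C(0)Q(0)=T(0)$. So in every case the pair, taken up to a constant factor, lies in a projective space of dimension $\lfloor r/2\rfloor-1$. The polynomials $A$ with $\delta_t(Q)=0$ therefore form a set of dimension less than $\lfloor r/2\rfloor$.

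Thus the product (\ref{prod}) is not identically zero, and neither is $\Delta_{N-r}$. $\Box$

\end{document}
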